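\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsmath, amsthm, mathtools}
\usepackage[left=2.5cm,right=2.5cm,top=2cm,bottom=2cm]{geometry}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\newcommand{\betti}{b^{(2)}}
\newcommand{\leuler}{\chi^{(2)}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\vN}{\mathcal{N}}
\newcommand{\bG}{\bar{G}}
\newcommand{\bP}{\bar{P}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\pp}{\mathfrak{p}}
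\newcommand{\normal}[1]{\langle\!\langle #1 \rangle\!\rangle}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\cd}{cd}

\begin{document}

\title{A short construction of simple Kazhdan groups \\ with prescribed second $\ell^2$-Betti number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fournier-Facio and Sauer showed that every positive real is the second $\ell^2$-Betti number of a simple, lacunary hyperbolic Kazhdan group of rational cohomological dimension~$16$. We give a shorter proof of their theorem, in which all homological invariants are read off from one explicit acyclic complex. The proof does without higher property $(T)$, algebraic excision, random walks and the theory of one-relator groups.
\end{abstract}

\section{Introduction}

A question of Atiyah \cite{atiyah} has led to many examples of irrational von Neumann dimensions over group rings \cite{austin, grabowski}. It is harder to realise a given real number as an $\ell^2$-Betti number of a finitely generated group, especially if the group is to be rigid. The purpose of this note is to simplify the proof of the following result, which is the main theorem of \cite{FFS}. As in that paper, \emph{cohomological dimension $n$ modulo $\{p,q\}$} means that $\cd_R = n$ for all non-zero unital rings $R$ in which $p$ and $q$ are units, and $\leuler$ stands for $\sum_n (-1)^n \betti_n$.

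\begin{thmA}[Fournier-Facio--Sauer]
\label{main}
For a suitable integer $\chi \geq 1$, any two distinct primes $p, q$ and any real $x > 0$, there is a group $G_x$ such that:
\begin{enumerate}
    \item $G_x$ is a simple, lacunary hyperbolic group with property $(T)$;
    \item its cohomological dimension modulo $\{p,q\}$ is $16$;
    \item all of its $\ell^2$-Betti numbers are finite, and $\betti_2(G_x) = x$;
    \item $\leuler(G_x) = x + \chi$.
\end{enumerate}
\end{thmA}

We keep the plan of \cite{FFS}. One starts from a cocompact lattice in the isometry group of the octonionic hyperbolic plane and imposes infinitely many relations $g^k = 1$, each contributing $1/k$ to $\betti_2$. Simplicity comes from coprime torsion, an idea of Osin--Thom \cite{osinthom}. We also keep the main external tool, namely the Dehn filling theorem \cite{osin} with the description of its kernel \cite{GMS, sun}. No statement from \cite{FFS} is used, and the argument becomes simpler in three ways.

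\medskip

First, the induction step of \cite{FFS} prescribes the exponent $k$ and the coset of $g$ at the same time. This takes a theorem on random walks \cite{abbotthull}, classical small cancellation, two theorems on one-relator groups, and a transitivity lemma for the Cohen--Lyndon property. We never need both at once. For simplicity only the coset matters, so the exponent can be large. For the value of $\betti_2$ only the exponent matters, so $g$ can be a basis element of any peripheral free subgroup. In either case the peripheral quotient is just $\Z/k$ or $\Z/k * \Z$. The preliminary construction of a quotient generated by $q$-torsion disappears as well.

Second, we do not follow group (co)homology along the sequence of quotients, which in \cite{FFS} requires the excision theorem of \cite{PS2} and a $\varprojlim^1$ argument. Instead we attach discs to a cover of the locally symmetric manifold, and check that the result stays acyclic. This one complex gives the dimension and the $\ell^2$-Betti numbers of the limit. It also shows that the intermediate groups are non-elementary and have no finite normal subgroups, so these properties need not be arranged. Cell attachments have been used before to study Dehn fillings, by Petrosyan--Sun \cite{PS3} and, for torsion-free limits, by Fournier-Facio--Sun \cite{dimensions}.

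Third, \cite{FFS} relies on the higher property $(T)$ of Bader--Sauer \cite{T2}, on its homological form \cite{ICM}, and on a comparison of coefficient modules. The only consequence we need is that certain covers carry no $L^2$ harmonic forms in degrees $1$ and $2$. We prove this directly from the formula for the square of the Dirac operator.

\section{Acyclic complexes}

We begin with the complexes on which our groups will act. Throughout, $L = F_4^{-20}$ and $K = \mathrm{Spin}(9)$, so that $L/K$ is the octonionic hyperbolic plane. Fix a torsion-free cocompact lattice $\Gamma < L$ \cite{borel}. Then $M \coloneqq \Gamma \backslash L / K$ is a closed orientable negatively curved $16$-manifold. The group $\Gamma$ is hyperbolic and has property $(T)$ \cite{kostant, BHV}. The integer in Theorem~\ref{main} will be $\chi \coloneqq \chi(M)$, which is positive by Hirzebruch proportionality \cite[Corollary 5.16]{luck}.

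Triangulate $M$, and represent each element of $\Gamma$ by a based edge loop of positive length. For a quotient $G$ of $\Gamma$, let $M_G$ be the based regular cover of $M$ with deck group $G$.

\begin{definition}
\label{system}
A \emph{system} is a finite or infinite sequence $\rr = (\gamma_j, k_j)_j$, with $\gamma_j \in \Gamma$ and $k_j \geq 2$, such that each $\gamma_j$ has order exactly $k_j$ in
\[G = G(\rr) \coloneqq \Gamma / \normal{\gamma_1^{k_1}, \gamma_2^{k_2}, \ldots}.\]
The $k_j$ are its \emph{exponents}, and $w(\rr) \coloneqq \sum_j 1/k_j$ is its \emph{weight}.

Let $\langle \gamma_j \rangle < G$ act on the disc $D^2$, with $\gamma_j$ rotating by $2\pi/k_j$. The based lift of the $k_j$-th power of the loop $\gamma_j$ is a $\langle \gamma_j \rangle$-equivariant map $\partial D^2 \to M_G$. Gluing along these maps and their translates gives a $G$-space
\[X(\rr) \coloneqq M_G \cup \bigsqcup\nolimits_j G \times_{\langle \gamma_j \rangle} D^2.\]
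The system is \emph{acyclic} if $X(\rr)$ has the integral homology of a point.
\end{definition}

The empty system is acyclic, since $M_\Gamma = L/K$. In general $X(\rr)$ has one new $2$-cell for each $j$ and each coset of $\langle \gamma_j \rangle$. As rotations preserve orientation, the cellular chain complexes form a degree-wise split exact sequence of $\Z[G]$-complexes
\begin{equation}
\label{chains}
0 \to C_*(M_G) \to C_*(X(\rr)) \to \bigoplus\nolimits_j \Z[G/\langle \gamma_j \rangle] \to 0,
\end{equation}
whose last term sits in degree $2$.

\begin{proposition}
\label{structure}
Let $\rr$ be an acyclic system and $G = G(\rr)$.
\begin{enumerate}
    \item If all exponents are units in the non-zero ring $R$, then $\cd_R(G) = 16$.
    \item $G$ is infinite, is not virtually cyclic, and has no non-trivial finite normal subgroup.
\end{enumerate}
\end{proposition}

\begin{proof}
Averaging over $\langle \gamma_j \rangle$ shows that $R[G/\langle \gamma_j \rangle]$ is a direct summand of $R[G]$. Hence $R \otimes C_*(X(\rr))$ is a projective resolution of $R$ of length $16$. It agrees with $R \otimes C_*(M_G)$ above degree $2$, so $H^{16}(G; R) \cong H^{16}(M; R) \cong R$. This proves the first item. Taking $R = \Q$, we see that $G$ is neither finite nor virtually cyclic.

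Let $s \in G$ have prime order. Subdivide each disc as a cone from its centre. By Smith theory for finite-dimensional acyclic complexes \cite[Section VII.10]{brown}, the fixed set of $s$ in $X(\rr)$ is non-empty and connected. But $G$ acts freely away from the centres, which form a discrete set. So $s$ fixes exactly one point, and the centraliser of $s$ lies in the finite stabiliser of that point. An element of a finite normal subgroup has a centraliser of finite index, so no such subgroup contains $s$.
\end{proof}

For aspherical presentations, this kind of control on torsion goes back to \cite{huebschmann}. The next definition is modelled on Lyndon's identity theorem \cite{lyndon}, and describes the relations that preserve acyclicity.

\begin{definition}
Let $G$ be a group, $g \in G$ and $k \geq 2$. Put $N \coloneqq \normal{g^k}_G$ and $\bG \coloneqq G/N$. We call $(g,k)$ a \emph{Lyndon pair} in $G$ if $N$ is free, $g$ has order $k$ in $\bG$, and the map
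\[\Z[\bG/\langle g \rangle] \to N^{\mathrm{ab}} : t \langle g \rangle \mapsto [t g^k t^{-1}]\]
is an isomorphism.
\end{definition}

\begin{lemma}
\label{append}
Let $\rr$ be a finite acyclic system, let $(g,k)$ be a Lyndon pair in $G = G(\rr)$, and let $\gamma \in \Gamma$ be a preimage of $g$. Then appending $(\gamma, k)$ to $\rr$ gives an acyclic system $\bar\rr$, with group~$\bG$.
\end{lemma}

\begin{proof}
Since $N$ is torsion-free, the $\gamma_j$ keep their orders in $\bG$, so $\bar\rr$ is a system. For the same reason $N$ permutes the cells of $X(\rr)$ freely. Thus $Y \coloneqq N \backslash X(\rr)$ has the homology of the free group $N$: it is connected, $H_1(Y) = N^{\mathrm{ab}}$, and $H_n(Y) = 0$ for $n \geq 2$. Now $X(\bar\rr)$ is obtained from $Y$ by attaching one disc for each coset $t \langle g \rangle \in \bG/\langle g \rangle$, along a loop of class $[t g^k t^{-1}]$. These classes form a basis of $H_1(Y)$, so $X(\bar\rr)$ is acyclic.
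\end{proof}

\begin{lemma}
\label{limit}
An infinite sequence $\rr$ is an acyclic system as soon as arbitrarily long finite initial segments $\rr_i$ of it are.
\end{lemma}

\begin{proof}
The group $G = G(\rr)$ is the colimit of the groups $G_i = G(\rr_i)$, so $\gamma_j$ has order $k_j$ in $G$. Moreover $\Z[G] = \colim \Z[G_i]$ and $\Z[G/\langle \gamma_j \rangle] = \colim \Z[G_i/\langle \gamma_j \rangle]$. So $C_*(X(\rr))$ is the colimit of the $C_*(X(\rr_i))$ under the natural maps, and directed colimits are exact.
\end{proof}

\section{\texorpdfstring{$\ell^2$}{l2}-Betti numbers of regular covers}

Our reference for this section is \cite{luck}. For a quotient $G$ of $\Gamma$, with group von Neumann algebra $\vN(G)$, and a complex $Y$ whose cells are permuted by $G$, we write
\[\mathcal{H}_n(Y) \coloneqq H_n\bigl(\vN(G) \otimes_{\Z[G]} C_*(Y)\bigr), \qquad \betti_n(Y) \coloneqq \dim_{\vN(G)} \mathcal{H}_n(Y).\]
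The dimension is additive on exact sequences and on arbitrary direct sums \cite[Theorem 6.7]{luck}. The numbers $\betti_n(M_G)$ are finite, and their alternating sum is $\chi$. By the $L^2$ Hodge--de Rham theorem, $\betti_n(M_G)$ is the von Neumann dimension of the space of $L^2$ harmonic $n$-forms on $M_G$ \cite[Theorems 1.35 and 1.59, Lemma 6.53]{luck}.

To study these forms we recall two classical identities. Let $\mathfrak{k} \oplus \pp$ be the Cartan decomposition of the Lie algebra of $L$, and let $\beta$ be a positive multiple of the Killing form. Choose orthonormal bases $(X_a)$ of $(\pp, \beta)$ and $(Y_b)$ of $(\mathfrak{k}, -\beta)$. The Casimir elements are $\Omega_K = -\sum Y_b^2$ and $\Omega = \sum X_a^2 + \Omega_K$. Let $S$ be the spinor module of $\pp$. It is a unitary $K$-module, on which the $X_a$ act by anticommuting skew-Hermitian operators $c_a$ with $c_a^2 = -1$. Write $M_G = Z/K$, where $Z \coloneqq \ker(\Gamma \to G) \backslash L$, and let $L$ act on $C^\infty(Z)$ by right translation.

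\begin{itemize}
    \item \emph{Kuga's lemma} \cite[Sections II.2 and VII.2]{BW}. Complex $n$-forms on $M_G$ correspond to $K$-maps $\omega \colon \Lambda^n \pp_\C \to C^\infty(Z)$, and the Hodge Laplacian corresponds to $\omega \mapsto -\Omega \circ \omega$.
    \item \emph{Parthasarathy's formula} \cite{parthasarathy}, \cite[Section II.6]{BW}. The formally self-adjoint operator $D = \sum X_a \otimes c_a$ on $C^\infty(Z) \otimes S$ satisfies
    \begin{equation}
    \label{dirac}
    D^2 = -\Omega \otimes 1 + \Omega_K^{\mathrm{diag}} - 1 \otimes \Omega_K,
    \end{equation}
    where the middle term is the Casimir operator of the diagonal action of $K$.
\end{itemize}

We also need a few representations of $K = \mathrm{Spin}(9)$. Let $V = \C^9$ be the standard one. The module $\pp_\C$ is the spin representation, with weights $\frac12(\pm 1, \pm 1, \pm 1, \pm 1)$, and $\Lambda^2 \pp_\C \cong \Lambda^2 V \oplus \Lambda^3 V$ \cite[Section 7]{friedrich}. The module $S$ contains $\Lambda^3 V$ \cite{GKRS}.\footnote{The weights of $S$ are the half-sums of eight weights of $\pp_\C$, one from each opposite pair. The one pairing maximally with the regular dominant vector $(6,5,4,1)$ is $(1,1,1,0)$, which is therefore a highest weight.} Scale $\beta$ so that $\Omega_K$ acts by $\sum_i \lambda_i(\lambda_i + 9 - 2i)$ on the irreducible module of highest weight $(\lambda_1, \ldots, \lambda_4)$. On $\C$, $V$, $\pp_\C$ and $\Lambda^3 V$ it then acts by $0$, $8$, $9$ and $18$ respectively.

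The next statement also follows from \cite{kumaresan} or \cite{T2}. The use of the Dirac operator for such vanishing results is classical, see \cite[Chapter II]{BW} and \cite{SW}; in our case it comes down to the inequality $9 < 18$.

\begin{proposition}
\label{vanishing}
For every quotient $G$ of $\Gamma$, we have $\betti_1(M_G) = \betti_2(M_G) = 0$.
\end{proposition}

\begin{proof}
Suppose that $\omega$ is a non-zero $L^2$ harmonic form of degree $1$ or $2$. By Kuga's lemma, its image contains a $K$-module $W$ of smooth $L^2$ functions killed by $\Omega$, which is isomorphic to $\pp_\C$, $\Lambda^2 V$ or $\Lambda^3 V$. Clifford multiplication and contraction give non-zero $K$-maps
\[\pp_\C \otimes \Lambda^3 V \to \pp_\C, \qquad \Lambda^2 V \otimes \Lambda^3 V \to V, \qquad \Lambda^3 V \otimes \Lambda^3 V \to \C.\]
So in each case $W \otimes \Lambda^3 V \subset C^\infty(Z) \otimes S$ contains an eigenvector $u \neq 0$ of $\Omega_K^{\mathrm{diag}}$ with eigenvalue $\mu \leq 9$. It is square-integrable, and \eqref{dirac} gives $D^2 u = (\mu - 18) u$.

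The usual cut-off argument rules out a negative eigenvalue. For $\varphi \colon Z \to [0,1]$ smooth with compact support, let $A \coloneqq [D, \varphi] = \sum (X_a \varphi) c_a$. Integrating by parts,
\[(\mu - 18) \|\varphi u\|^2 = \langle Du, D(\varphi^2 u) \rangle = \langle D(\varphi u) - Au, D(\varphi u) + Au \rangle.\]
The right-hand side has real part $\|D(\varphi u)\|^2 - \|Au\|^2$, so $9 \|\varphi u\|^2 \leq \|Au\|^2$. A left-invariant metric on $L$ makes $Z$ complete, so we may let $\varphi \to 1$ pointwise with $d\varphi \to 0$ uniformly. This gives $u = 0$, a contradiction.
\end{proof}

\begin{corollary}
\label{betti}
Let $\rr$ be an acyclic system of finite weight and $G = G(\rr)$. Then all $\ell^2$-Betti numbers of $G$ are finite, $\betti_2(G) = w(\rr)$, and $\leuler(G) = w(\rr) + \chi$.
\end{corollary}

\begin{proof}
Let $X = X(\rr)$. Since $\C \otimes C_*(X)$ is a projective resolution of $\C$, we have $\betti_n(G) = \betti_n(X)$. Tensoring \eqref{chains} with $\vN(G)$ gives $\mathcal{H}_n(X) \cong \mathcal{H}_n(M_G)$ for $n \neq 1, 2$, and an exact sequence
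\[0 \to \mathcal{H}_2(M_G) \to \mathcal{H}_2(X) \to \bigoplus\nolimits_j \vN(G) e_j \to \mathcal{H}_1(M_G) \to \mathcal{H}_1(X) \to 0.\]
Here $e_j$ is the average of the elements of $\langle \gamma_j \rangle$, a projection of trace $1/k_j$, so the direct sum has dimension $w(\rr)$. Proposition~\ref{vanishing} now gives $\betti_2(G) = w(\rr)$ and $\betti_1(G) = 0$. Thus the $\ell^2$-Betti numbers of $G$ are those of $M_G$, except for an increase by $w(\rr)$ in degree $2$.
\end{proof}

\section{Dehn filling along free subgroups}

This section supplies Lyndon pairs, and turns them into the two steps of our induction.

\subsection{Lyndon pairs}

The first item below is the Dehn filling theorem, and the second is known as the Cohen--Lyndon property.

\begin{theorem}[{\cite[Theorem 1.1 and Corollary 1.2]{osin}, \cite[Theorem 2.5]{sun}}]
\label{filling}
Let $G$ be a finitely generated group, hyperbolic relative to a subgroup $P$. For each finite $B \subset G$ there is a finite $F \subset P \setminus \{1\}$ with the following property. If $N_P$ is normal in $P$ and disjoint from $F$, and $N \coloneqq \normal{N_P}_G$, then:
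\begin{enumerate}
    \item $B$ and $P/N_P$ inject into $G/N$, and $G/N$ is hyperbolic if $P/N_P$ is;
    \item $N = \ast_{t \in T} \, t N_P t^{-1}$ for some left transversal $T$ of $PN$ in $G$.
\end{enumerate}
\end{theorem}

\begin{corollary}
\label{basis}
In this setting, suppose that $P$ is free of finite rank, that $g$ belongs to a basis of $P$, and that $k \geq 2$ is such that $N_P \coloneqq \normal{g^k}_P$ is disjoint from $F$. Then $(g,k)$ is a Lyndon pair in $G$, the group $\bG = G/\normal{g^k}_G$ is hyperbolic, and $B$ injects into it.
\end{corollary}

\begin{proof}
The group $\bP \coloneqq P/N_P$ is the free product of $\langle g \rangle \cong \Z/k$ and a free group of finite rank, so it is hyperbolic. By the first item of Theorem~\ref{filling}, $\bG$ is hyperbolic, $B$ injects, and $g$ has order $k$ in $\bG$. By the second, $N$ is free and $N^{\mathrm{ab}} = \bigoplus_{t \in T} (t N_P t^{-1})^{\mathrm{ab}}$.

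The Cayley graph of $\bP$ with respect to the basis of $P$ has fundamental group $N_P$. Its edges labelled $g$ form disjoint $k$-cycles, one for each coset $s \langle g \rangle \in \bP/\langle g \rangle$, and collapsing these leaves a tree. So the corresponding classes $[s g^k s^{-1}]$ are a basis of $N_P^{\mathrm{ab}}$, and the classes $[ts g^k (ts)^{-1}]$ are a basis of $N^{\mathrm{ab}}$. Since $T$ projects to a transversal of $\bP$ in $\bG$, the products $ts$ represent each element of $\bG/\langle g \rangle$ exactly once.
\end{proof}

\subsection{The two induction steps}

Corollary~\ref{basis} will be applied in ranks $1$ and $2$, to the following subgroups.

\begin{theorem}[\cite{osinthom, DGO}]
\label{peripheral}
Let $G$ be a non-elementary hyperbolic group whose only finite normal subgroup is trivial.
\begin{enumerate}
    \item For all $a, h \in G$ with $h \neq 1$, there is $g \in a \normal{h}_G$ of infinite order such that $G$ is hyperbolic relative to $\langle g \rangle$.
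    \item $G$ is hyperbolic relative to some free subgroup of rank $2$.
\end{enumerate}
\end{theorem}

The first item is \cite[Proposition 3.4 and Lemma 2.2]{osinthom}. The second is \cite[Theorem 6.14]{DGO}, which is phrased in terms of hyperbolically embedded subgroups. These are almost malnormal \cite[Proposition 4.33]{DGO} and quasiconvex \cite{sisto}, so in a hyperbolic group they are peripheral \cite[Theorem 7.11]{bowditch}.

Call a system \emph{hyperbolic} if it is finite and acyclic, and its group is hyperbolic. By Proposition~\ref{structure}, the group of a hyperbolic system always satisfies the hypotheses of Theorem~\ref{peripheral}. Our first step makes progress towards simplicity while adding almost no weight. It is the coprime torsion argument of \cite{osinthom}.

\begin{proposition}
\label{step simple}
Let $\rr$ be a hyperbolic system with group $G$, let $B \subset G$ be finite, and let $a, h \in G$ with $h \neq 1$. Let $p \neq q$ be primes and $\varepsilon > 0$. Then one can append two terms to $\rr$, with exponents a power of $p$ and a power of $q$, to get a hyperbolic system $\bar\rr$ such that $w(\bar\rr) < w(\rr) + \varepsilon$, the set $B$ injects into $G(\bar\rr)$, and $a \in \normal{h}$ in $G(\bar\rr)$.
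\end{proposition}

\begin{proof}
We may assume that $1, h \in B$. Take $g \in a \normal{h}_G$ from Theorem~\ref{peripheral}, and let $F$ be given by Theorem~\ref{filling} for $P = \langle g \rangle$. For large $m$, the subgroup $\langle g^{p^m} \rangle$ misses $F$ and $p^{-m} < \varepsilon/2$. By Corollary~\ref{basis} and Lemma~\ref{append}, the pair $(g, p^m)$ extends $\rr$ to a hyperbolic system. In its group $B$ injects, so $h \neq 1$, and $a^{p^m} \in \normal{h}$. Repeat the argument in this group, with the image of $B$ and the prime $q$. Then also $a^{q^n} \in \normal{h}$ for some $n$, and hence $a \in \normal{h}$.
\end{proof}

Our second step adds an exact amount of weight.

\begin{proposition}
\label{step weight}
Let $\rr$ be a hyperbolic system with group $G$, let $B \subset G$ be finite, and let $k \geq 2$. Then one can append a term of exponent $k$ to $\rr$ to get a hyperbolic system $\bar\rr$ such that $B$ injects into $G(\bar\rr)$.
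\end{proposition}

\begin{proof}
By Theorem~\ref{peripheral}, $G$ is hyperbolic relative to a free group $P$ with basis $\{y, z\}$. Let $F$ be given by Theorem~\ref{filling}, let $n$ exceed the length of every reduced word in $F$, and put $g \coloneqq y z^n$. Then $\{g, z\}$ is a basis of $P$. By Corollary~\ref{basis} and Lemma~\ref{append}, it is enough to check that each $f \in F$ survives in
\[P/\normal{g^k}_P = \langle g \rangle * \langle z \rangle \cong \Z/k * \Z.\]
This is clear if $f$ is a power of $z$. Otherwise substitute $y = g z^{-n}$ in the reduced word $f$. Consider two successive letters $y^{\pm 1}$ of $f$, separated by $z^e$ with $|e| < n$. If their signs agree, the resulting letters $g^{\pm 1}$ are separated by $z^{e \pm n} \neq 1$. If their signs differ, they are separated by $z^e$, and $e \neq 0$ because $f$ is reduced. As $g \neq 1$ in $\Z/k$, we obtain a non-empty normal form in the free product, so $f$ survives.
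\end{proof}

\subsection{Lacunary hyperbolicity}

The finite sets $B$ are there to let us apply the following criterion.

\begin{theorem}[{\cite[Theorem 1.1]{lacunary}}]
\label{lacunary}
Consider epimorphisms $G_1 \to G_2 \to \cdots$, and equip each $G_i$ with the image of a fixed finite generating set of $G_1$. Suppose that the Cayley graph of $G_i$ is $\delta_i$-hyperbolic, and that its ball of radius $\rho_i$ injects into $G_{i+1}$, where $\delta_i/\rho_i \to 0$. Then $\colim G_i$ is lacunary hyperbolic.
\end{theorem}

\section{Simple groups of prescribed weight}

The theorem now follows by alternating the two steps.

\begin{proof}[Proof of Theorem~\ref{main}]
Recall that $\chi = \chi(M)$, which does not depend on $p$, $q$ or $x$. Fix a finite generating set of $\Gamma$, and list the elements of $\Gamma \times \Gamma$ as $(a_i, h_i)_{i \geq 1}$. We will find hyperbolic systems $\rr_1, \rr_2, \ldots$, each a proper initial segment of the next, whose exponents are all powers of $p$ or of $q$. Writing $G_i \coloneqq G(\rr_i)$, they will satisfy the following for all $i \geq 1$.
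\begin{enumerate}
    \item[(a)] The Cayley graph of $G_i$ is $\delta_i$-hyperbolic, with $\delta_i \geq 1$, and its ball $B_i$ of radius $i \delta_i$ injects into $G_{i+1}$.
    \item[(b)] Either $h_i = 1$ in $G_i$, or $a_i \in \normal{h_i}$ in $G_{i+1}$.
    \item[(c)] $x - 1/i \leq w(\rr_{i+1}) < x$.
\end{enumerate}

Granting this, let $\rr$ be the union of the $\rr_i$ and set $G_x \coloneqq G(\rr) = \colim G_i$. The system $\rr$ is acyclic by Lemma~\ref{limit}, and has weight $x$ by (c). So $G_x$ is infinite and has cohomological dimension $16$ modulo $\{p,q\}$ by Proposition~\ref{structure}, and Corollary~\ref{betti} gives the last two items of the theorem. The group $G_x$ inherits property $(T)$ from $\Gamma$, and it is lacunary hyperbolic by (a) and Theorem~\ref{lacunary}. By (b), the normal closure of any non-trivial element of $G_x$ contains every element, so $G_x$ is simple.

\medskip

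To build the systems, let $\rr_1$ be empty, and suppose that $\rr_i$ is a hyperbolic system of weight less than $x$. Choose $\delta_i$, which determines $B_i$. If $h_i \neq 1$ in $G_i$, apply Proposition~\ref{step simple} to $B_i$, $a_i$, $h_i$ and $\varepsilon = x - w(\rr_i)$; otherwise leave $\rr_i$ as it is. Either way we have a hyperbolic system of some weight $w < x$. Let $k$ be a power of $p$ with $1/k < \min\{1/i, x - w\}$, and let $m \geq 1$ be the largest integer with $w + m/k < x$. Apply Proposition~\ref{step weight} with this exponent $m$ times, always to the image of $B_i$, and call the result $\rr_{i+1}$. The ball $B_i$ injects at every stage, which gives (a). The first step gives (b), and the maximality of $m$ gives (c).
\end{proof}

\begin{remark}
Applying Proposition~\ref{step weight} to the empty system $m$ times, with an exponent $k \geq 2$, gives a hyperbolic Kazhdan group with $\betti_2 = m/k$ and $\leuler = m/k + \chi$. It has cohomological dimension $16$ over every non-zero ring in which $k$ is a unit. For non-integral rationals, this recovers the hyperbolic counterpart of Theorem~\ref{main} proved in \cite{FFS}.
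\end{remark}

\footnotesize

\begin{thebibliography}{GKRS98}

\bibitem[AH21]{abbotthull}
C.~Abbott and M.~Hull, \emph{Random walks and quasi-convexity in acylindrically hyperbolic groups}, J. Topol. \textbf{14} (2021), 992--1026.

\bibitem[Ati76]{atiyah}
M.~F. Atiyah, \emph{Elliptic operators, discrete groups and von Neumann algebras}, Ast\'erisque \textbf{32--33} (1976), 43--72.

\bibitem[Aus13]{austin}
T.~Austin, \emph{Rational group ring elements with kernels having irrational dimension}, Proc. Lond. Math. Soc. (3) \textbf{107} (2013), 1424--1448.

\bibitem[BHV08]{BHV}
B.~Bekka, P.~de~la Harpe, and A.~Valette, \emph{Kazhdan's property (T)}, Cambridge University Press, 2008.

\bibitem[Bor63]{borel}
A.~Borel, \emph{Compact Clifford--Klein forms of symmetric spaces}, Topology \textbf{2} (1963), 111--122.

\bibitem[Bow12]{bowditch}
B.~H. Bowditch, \emph{Relatively hyperbolic groups}, Internat. J. Algebra Comput. \textbf{22} (2012), 1250016.

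\bibitem[Bro94]{brown}
K.~S. Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics, vol.~87, Springer, 1994.

\bibitem[BS23]{T2}
U.~Bader and R.~Sauer, \emph{Higher Kazhdan property and unitary cohomology of arithmetic groups}, arXiv:2308.06517, 2023.

\bibitem[BS25]{ICM}
U.~Bader and R.~Sauer, \emph{Higher property T and below-rank phenomena of lattices}, arXiv:2511.20192, 2025.

\bibitem[BW00]{BW}
A.~Borel and N.~Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, second ed., American Mathematical Society, 2000.

\bibitem[DGO17]{DGO}
F.~Dahmani, V.~Guirardel, and D.~Osin, \emph{Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. \textbf{245} (2017), no.~1156.

\bibitem[FFS25]{dimensions}
F.~Fournier-Facio and B.~Sun, \emph{Dimensions of finitely generated simple groups and their subgroups}, arXiv:2503.01987, 2025.

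\bibitem[FFS26]{FFS}
F.~Fournier-Facio and R.~Sauer, \emph{Kazhdan groups of dimension $16$ with prescribed second $\ell^2$-Betti number}, arXiv:2601.00074, 2026.

\bibitem[Fri01]{friedrich}
T.~Friedrich, \emph{Weak Spin(9)-structures on 16-dimensional Riemannian manifolds}, Asian J. Math. \textbf{5} (2001), 129--160.

\bibitem[GKRS98]{GKRS}
B.~Gross, B.~Kostant, P.~Ramond, and S.~Sternberg, \emph{The Weyl character formula, the half-spin representations, and equal rank subgroups}, Proc. Natl. Acad. Sci. USA \textbf{95} (1998), 8441--8442.

\bibitem[GMS19]{GMS}
D.~Groves, J.~F. Manning, and A.~Sisto, \emph{Boundaries of Dehn fillings}, Geom. Topol. \textbf{23} (2019), 2929--3002.

\bibitem[Gra14]{grabowski}
\L.~Grabowski, \emph{On Turing dynamical systems and the Atiyah problem}, Invent. Math. \textbf{198} (2014), 27--69.

\bibitem[Hue79]{huebschmann}
J.~Huebschmann, \emph{Cohomology theory of aspherical groups and of small cancellation groups}, J. Pure Appl. Algebra \textbf{14} (1979), 137--143.

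\bibitem[Kos69]{kostant}
B.~Kostant, \emph{On the existence and irreducibility of certain series of representations}, Bull. Amer. Math. Soc. \textbf{75} (1969), 627--642.

\bibitem[Kum80]{kumaresan}
S.~Kumaresan, \emph{On the canonical $k$-types in the irreducible unitary $g$-modules with nonzero relative cohomology}, Invent. Math. \textbf{59} (1980), 1--11.

\bibitem[L{\"u}c02]{luck}
W.~L{\"u}ck, \emph{$L^2$-invariants: theory and applications to geometry and $K$-theory}, Springer, 2002.

\bibitem[Lyn50]{lyndon}
R.~C. Lyndon, \emph{Cohomology theory of groups with a single defining relation}, Ann. of Math. (2) \textbf{52} (1950), 650--665.

\bibitem[OOS09]{lacunary}
A.~Yu. Olshanskii, D.~Osin, and M.~V. Sapir, \emph{Lacunary hyperbolic groups}, Geom. Topol. \textbf{13} (2009), 2051--2140.

\bibitem[Osi07]{osin}
D.~Osin, \emph{Peripheral fillings of relatively hyperbolic groups}, Invent. Math. \textbf{167} (2007), 295--326.

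\bibitem[OT13]{osinthom}
D.~Osin and A.~Thom, \emph{Normal generation and $\ell^2$-Betti numbers of groups}, Math. Ann. \textbf{355} (2013), 1331--1347.

\bibitem[Par72]{parthasarathy}
R.~Parthasarathy, \emph{Dirac operator and the discrete series}, Ann. of Math. (2) \textbf{96} (1972), 1--30.

\bibitem[PS24a]{PS2}
N.~Petrosyan and B.~Sun, \emph{Cohomology of group theoretic Dehn fillings II}, Adv. Math. \textbf{437} (2024), 109412.

\bibitem[PS24b]{PS3}
N.~Petrosyan and B.~Sun, \emph{$L^2$-Betti numbers of Dehn fillings}, arXiv:2412.16090, 2024.

\bibitem[Sis16]{sisto}
A.~Sisto, \emph{Quasi-convexity of hyperbolically embedded subgroups}, Math. Z. \textbf{283} (2016), 649--658.

\bibitem[Sun20]{sun}
B.~Sun, \emph{Cohomology of group theoretic Dehn fillings I: Cohen--Lyndon type theorems}, J. Algebra \textbf{542} (2020), 277--307.

\bibitem[SW02]{SW}
U.~Semmelmann and G.~Weingart, \emph{Vanishing theorems for quaternionic K\"ahler manifolds}, J. Reine Angew. Math. \textbf{544} (2002), 111--132.

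\end{thebibliography}

\end{document}
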